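\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[The critical exponent of an arbitrary potential]
{Semiclassical states for nonlinear Schr\"odinger equations:
the critical exponent of an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subcritical exponents $p>1$ for which the equation
\[-\eps^2\Delta u+Vu=u^p\quad\text{in $\R^N$},\qquad N\ge3,\]
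has positive solutions for small $\eps$. The potential $V\ge0$ is continuous and has a positive local minimum or maximum; nothing is assumed at infinity. The threshold is $\frac{N+\kappa}{N-2+\kappa}$, where $\kappa\in[0,\infty]$ is a growth exponent of the linear equation, and it can take every value in $[1,\frac{N}{N-2}]$. Below it there is no positive solution for any $\eps$. Above it there are concentrating solutions, which are comparable to the Green function uniformly in $\eps$. At the threshold we give a necessary and sufficient condition, which is explicit when $V=o(\abs{x}^{-2})$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{0}
-\eps^2\Delta u+Vu=u^p\quad\text{in $\R^N$},
\end{equation}
where $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $V\in C(\R^N,\R^+)$ is nonnegative. Its positive solutions describe standing waves, and we ask for which pairs $(V,p)$ they exist in the semiclassical limit $\eps\to0$.

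When $\inf V>0$, solutions with a spike at a critical point of $V$ were constructed by Floer and Weinstein \cite{FW} and Oh \cite{Oh} through a Lyapunov--Schmidt reduction, and by Rabinowitz \cite{R} and del Pino and Felmer \cite{dPF} through variational methods. Potentials that vanish at infinity were considered in \cite{AFM, AMR, BVS}. In particular, Ambrosetti, Malchiodi and Ruiz \cite{AMR} showed that all subcritical exponents remain admissible when $\liminf_{\abs{x}\to\infty}\abs{x}^2V(x)>0$.

Moroz and Van Schaftingen \cite{MVS} removed every condition at infinity in a smaller range of exponents. They proved that \eqref{0} has a concentrating solution for small $\eps$ whenever $V$ has a positive local minimum and
\begin{equation}\label{serrin}
p>\frac{N}{N-2}.
\end{equation}
Related results are due to Yin and Zhang \cite{YZ}, to Ba, Deng and Peng \cite{BDP} for several peaks, and to Di Cosmo and Van Schaftingen \cite{DCVS} for local maxima. If $V$ has compact support, then \eqref{serrin} is necessary. Bae and Byeon \cite{BB} treated general nonlinearities and found thresholds between existence and nonexistence by comparing $V$ pointwise with radial model potentials. Such comparisons do not settle the case of a potential that is large in some directions or on some scales and small on the others.

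We show that every potential has its own threshold, and we compute it from the linear equation. Write $B_R=B(0,R)$, let $h_{\eps,R}$ be the solution of
\[
-\eps^2\Delta h+Vh=0\quad\text{in $B_R$},\qquad h=1\quad\text{on $\partial B_R$},
\]
and set $\omega_\eps(R):=h_{\eps,R}(0)\in(0,1]$. This is the probability that a diffusing particle, absorbed at the rate $V$, reaches the distance $R$. It is nonincreasing in $R$ and nondecreasing in $\eps$, so we can define
\[
\kappa(V):=\lim_{\eps\to0}\,\liminf_{R\to\infty}\frac{\log(1/\omega_\eps(R))}{\log R}\in[0,\infty],
\qquad
p_*(V):=1+\frac{2}{N-2+\kappa(V)}.
\]

\begin{theorem}\label{T-1}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$ and $V\in C(\R^N,\R^+)$.
\begin{enumerate}[\upshape(i)]
\item Assume that $V>0$ on the closure of a bounded open set $\Lambda$, and that $\inf_\Lambda V<\inf_{\partial\Lambda}V$ or $\sup_\Lambda V>\sup_{\partial\Lambda}V$. If $p>p_*(V)$, then for every small $\eps>0$ equation \eqref{0} has a positive solution, which concentrates in $\Lambda$ as $\eps\to0$.
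\item If $p<p_*(V)$, then for no $\eps>0$ does \eqref{0} have a positive solution, or even a positive supersolution outside a ball.
\end{enumerate}
\end{theorem}

Thus the optimal form of \eqref{serrin} is obtained by replacing $N$ with $N+\kappa(V)$. As $\kappa(V)\ge0$, Theorem~\ref{T-1} contains \cite[Theorem 1]{MVS}. We shall see that $p_*(V)=1$ as soon as $V\ge c\abs{x}^{-2}$ on a family of dyadic shells of positive lower density, even if $V$ vanishes on all the others. If $V(x)=\max(x_1,0)$ outside a ball, then $p_*(V)=\frac{N+1}{N-1}$. Every value in $[1,\frac{N}{N-2}]$ occurs.

The exponent $p_*(V)$ itself may or may not be admissible. This matters, because the endpoint of \eqref{serrin} includes the cubic equation in $\R^3$. Theorem~\ref{T-main} below gives a necessary and sufficient condition for all $V$ and $p$. For potentials that decay faster than quadratically it takes the following form.

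\begin{theorem}\label{T-2}
Let $N\ge3$, $1<p<\frac{N+2}{N-2}$, and let $V\in C(\R^N,\R^+)$ satisfy $V\not\equiv0$ and $V(x)=o(\abs{x}^{-2})$ as $\abs{x}\to\infty$. Then \eqref{0} has a positive solution for every small $\eps>0$ if and only if either $p>\frac{N}{N-2}$, or $p=\frac{N}{N-2}$ and
\begin{equation}\label{loglog}
\liminf_{R\to\infty}\frac{1}{\log\log R}\int_{B_R}\frac{V(x)}{\abs{x}^{N-2}}\,dx>0.
\end{equation}
When $p=\frac{N}{N-2}$, condition \eqref{loglog} is necessary for every $V\in C(\R^N,\R^+)$.
\end{theorem}

Critical exponents for positive supersolutions are known for cones, for inverse-square potentials and for operators in divergence form \cite{BL, KLS, LLM}. The proofs use separation of variables or Harnack inequalities that are uniform in the scale. Neither tool is available for an arbitrary potential, and we are not aware of an earlier formula in this generality. For the upper bound we decompose potentials along the level sets of a minimal solution, an idea that Cranston and McConnell \cite{CM} introduced for conditioned Brownian motion. For the lower bound we insert the minimal solution in a quadratic form, as in \cite{KLS}, and use the test function method \cite{MP}. The linear criterion that connects the two is of the type found by Brezis and Cabr\'e \cite{BC} and Kalton and Verbitsky \cite{KV}; see also \cite{GV}.

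As in \cite{MVS}, the exponential smallness of the spike away from $\Lambda$ is what allows us to control its tail. Instead of penalizing the nonlinearity, we carry out the classical reduction \cite{FW, AM} in a space weighted by the Green function. This also yields matching upper and lower bounds on the solutions.

Section~\ref{s-main} states the results for a more general equation. They are proved in Sections~\ref{s-green}--\ref{s-spikes}. Section~\ref{s-ex} contains the proof of Theorem~\ref{T-2} and the examples.

\section{Assumptions and main results}\label{s-main}

\subsection{Assumptions}
Let $N\ge3$, $p>1$ and $V,K\in C(\R^N,\R^+)$. We consider
\begin{equation}\label{P}
-\eps^2\Delta u+Vu=Ku^p\quad\text{in $\R^N$}.\tag{$\mathcal P_\eps$}
\end{equation}
Solutions and supersolutions are $C^1$ functions that satisfy the equation or the inequality in the sense of distributions. As in \cite{MVS}, we write
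\[
\A:=V^{\frac{p+1}{p-1}-\frac N2}K^{-\frac{2}{p-1}},\qquad
\Norm{u}_\eps^2:=\int_{\R^N}\bigl(\eps^2\abs{\nabla u}^2+Vu^2\bigr),
\]
and $\D^1_V(\R^N)$ is the space of functions $u\in\D^1_0(\R^N)$ with $\Norm{u}_\eps<\infty$. The local assumption is that $V$ and $K$ are positive on the closure of a bounded open set $\Lambda$ and that
\begin{equation}\label{A}
\A_0:=\inf_\Lambda\A<\inf_{\partial\Lambda}\A
\qquad\text{or}\qquad
\A_0:=\sup_\Lambda\A>\sup_{\partial\Lambda}\A.\tag{$\A$}
\end{equation}
If a well of $\A$ contains zeros of $K$, one first replaces it by a sublevel set of $\A$.

Let $L_\eps:=-\eps^2\Delta+V$, let $G_\eps(x,y)$ be its minimal positive Green function, and let $G_\eps$ also denote the integral operator. We call $g_\eps:=G_\eps\chi_{B_1}$ the \emph{minimal solution}. The condition at infinity is that, for some $\eps>0$ and $C>0$,
\begin{equation}\label{K}
G_\eps(Kg_\eps^p)\le Cg_\eps\quad\text{in $\R^N$}.\tag{$K_\eps$}
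\end{equation}

\subsection{Main results}

\begin{theorem}\label{T-main}
Let $1<p<\frac{N+2}{N-2}$ and assume \eqref{A}. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item \eqref{P} has a positive solution for every small $\eps>0$;
\item \eqref{P} has a positive supersolution outside a ball for some $\eps>0$;
\item \eqref{K} holds for some $\eps>0$.
\end{enumerate}
In this case there are positive solutions $u_\eps\in\D^1_V(\R^N)$ with $\Norm{u_\eps}_\eps=O(\eps^{N/2})$, which attain their maximum at points $x_\eps\in\Lambda$ such that
\[
\liminf_{\eps\to0}u_\eps(x_\eps)>0,\qquad\lim_{\eps\to0}\A(x_\eps)=\A_0.
\]
Moreover, there are $C,\lambda>0$, independent of $\eps$, such that
\begin{gather}
C^{-1}\eps^NG_\eps(x,x_\eps)\le u_\eps(x)\le C\eps^NG_\eps(x,x_\eps)\qquad\text{if $\abs{x-x_\eps}\ge2\eps$},\label{two}\\
u_\eps(x)\le C\exp\Bigl(-\frac\lambda\eps\frac{\abs{x-x_\eps}}{1+\abs{x-x_\eps}}\Bigr)\bigl(1+\abs{x-x_\eps}^2\bigr)^{-\frac{N-2}{2}}\qquad\text{in $\R^N$}.\label{old}
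\end{gather}
\end{theorem}

Estimate \eqref{old} is the one in \cite{MVS}. Estimate \eqref{two} determines $u_\eps$ up to a constant factor, both as $\eps\to0$ and as $\abs{x}\to\infty$.

The next theorem reduces \eqref{K} to the decay of the scalar function $\omega_\eps$.

\begin{theorem}\label{T-test}
Let $p>1$, $\eps>0$, $\sigma>-2$, and set $\tau:=\sigma+N-(N-2)p$.
\begin{enumerate}[\upshape(i)]
\item If $K(x)\le C(1+\abs{x})^\sigma$ and
\begin{equation}\label{int}
\int_1^\infty R^\tau\omega_\eps(R)^{p-1}\,\frac{dR}{R}<\infty,
\end{equation}
then \eqref{K} holds.
\item If $K(x)\ge c\abs{x}^\sigma$ for large $\abs{x}$ with $c>0$, and \eqref{K} holds, then
\begin{equation}\label{sup}
\sup_{R\ge1}R^\tau\omega_\eps(R)^{p-1}<\infty.
\end{equation}
\item If, in the situation of \textup{(ii)}, $V(x)=O(\abs{x}^{-2})$, then \eqref{int} holds.
\end{enumerate}
\end{theorem}

For $K\asymp(1+\abs{x})^\sigma$, conditions (a)--(c) therefore hold if
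\begin{equation}\label{range}
\sigma+2<\bigl(N-2+\kappa(V)\bigr)(p-1),
\end{equation}
and they fail under the opposite strict inequality. Hypothesis $(K)$ of \cite[Theorem 3]{MVS} is \eqref{range} with $\kappa(V)$ replaced by $0$. The critical exponent for an arbitrary $K$ is given in Proposition~\ref{P-T}.

We do not claim that \eqref{int} is necessary for every $V$. When equality holds in \eqref{range} and $V$ is not $O(\abs{x}^{-2})$, the only exact criterion that we prove is \eqref{K} itself.

\subsection{Organization of the proof}
In Section~\ref{s-green} we introduce the level set decomposition and show that (b) and (c) are equivalent. In Section~\ref{s-decay} we compare $g_\eps$ with $\omega_\eps$ and prove Theorem~\ref{T-test}. In these two sections $\eps$ is fixed, constants may depend on it, and it is dropped from the notation. In Section~\ref{s-spikes} we let $\eps\to0$ and construct the solutions.

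\section{Green potentials and supersolutions}\label{s-green}

\subsection{Comparison principles}
The Green function is symmetric, and $0<G(x,y)\le C\abs{x-y}^{2-N}$. If $f$ and $G\abs{f}$ are locally bounded, then $Gf\in W^{2,q}_{\mathrm{loc}}(\R^N)$ for all $q<\infty$ and $LGf=f$. If $f$ is bounded and compactly supported, then $Gf=O(\abs{x}^{2-N})$, $Gf\in\D^1_V(\R^N)$ and $\Norm{Gf}_\eps^2=\int fGf$.

Let $f\ge0$ be locally bounded, and let $s\in C^1(\R^N)$ satisfy $s\ge0$ and $Ls\ge0$. Then:
\begin{enumerate}
\item[$(G_1)$] if $Ls\ge f$, then $Gf\le s$; in particular, $GV\le1$;
\item[$(G_2)$] if $Gf\le s$ on $\{f>0\}$, then $Gf\le s$ in $\R^N$.
\end{enumerate}
Indeed, if $E\subset\{f>0\}$ is compact, then $G(f\chi_E)$ is continuous and vanishes at infinity. The maximum principle, in $\R^N$ and in $\R^N\setminus E$ respectively, gives $G(f\chi_E)\le s$. Both properties follow by monotone convergence.

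\subsection{Decomposition along level sets}

\begin{lemma}\label{L-level}
Let $k\ge0$ be locally bounded and let $U>0$ be continuous, with $G(kU^p)\le AU$. Let $w\in C^1(\R^N)$ satisfy $w>0$, $Lw\ge0$, and $w\le\theta U$ on $\{k>0\}$. Then
\[
G(kw^p)\le\frac{2A\theta^{p-1}}{1-2^{1-p}}\,w\quad\text{in $\R^N$}.
\]
\end{lemma}

\begin{proof}
The sets $E_j:=\{2^{-j-1}\theta<w/U\le2^{-j}\theta\}$, $j\ge0$, cover $\{k>0\}$. On $E_j$,
\[
G(kw^p\chi_{E_j})\le(2^{-j}\theta)^pAU\le2A(2^{-j}\theta)^{p-1}w.
\]
By $(G_2)$, the left-hand side is bounded by the right-hand side everywhere. Now sum over $j$.
\end{proof}

\begin{lemma}\label{L-equiv}
Condition \eqref{K} holds if and only if \eqref{P} has a positive supersolution in $\R^N$, and if and only if it has one outside a ball.
\end{lemma}

\begin{proof}
Assume \eqref{K} and set $U:=t(g+G(Kg^p))$. Then $LU\ge tKg^p\ge KU^p$ if $t>0$ is small. Conversely, let $U$ be a positive supersolution in $\R^N$. Then $G(KU^p)\le U$ by $(G_1)$ and $g\le CU$ by $(G_2)$, so Lemma~\ref{L-level} gives \eqref{K}.

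Finally, let $u$ be a positive supersolution in $\{\abs{x}>R\}$. Take a smooth cutoff $\eta$ that vanishes on $B_{2R}$ and equals $1$ outside $B_{3R}$, and set $U:=\eta u+AG\chi_{B_{3R}}$. For large $A$ we have $LU\ge\eta Ku^p+\chi_{B_{3R}}$. Outside $B_{3R}$, the maximum principle gives $U\le Cu$. Hence $LU\ge cKU^p$ in $\R^N$, and a small multiple of $U$ is a supersolution.
\end{proof}

\subsection{The critical exponent for a general weight}
For $t>0$ the set $\{g_\eps>t\}$ is bounded. Define
\[
T_\eps(t):=\sup_{\R^N}G_\eps\bigl(K\chi_{\{g_\eps>t\}}\bigr).
\]

\begin{proposition}\label{P-T}
If $\sum_{j\ge0}2^{-j(p-1)}T_\eps(2^{-j})<\infty$, then \eqref{K} holds. If \eqref{K} holds, then the terms of this series are bounded. Consequently, \eqref{K} holds for some $\eps$ when $p$ is larger than
\[
1+\inf_{\eps>0}\,\limsup_{t\to0}\frac{\log(1+T_\eps(t))}{\log(1/t)},
\]
and for no $\eps$ when $p$ is smaller.
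\end{proposition}

\begin{proof}
Let $E_j:=\{2^{-j}<g\le2^{1-j}\}$ for $j\in\mathbb Z$. Since $g$ is bounded, $E_j$ is empty when $-j$ is large. On $E_j$, and hence everywhere by $(G_2)$,
\[
G(Kg^p\chi_{E_j})\le2^p\,2^{-j(p-1)}T(2^{-j})\,g.
\]
Summation gives the first assertion. If \eqref{K} holds, then on $E_j$
\[
G(K\chi_{E_j})\le2^{jp}Cg\le2C\,2^{j(p-1)}.
\]
By $(G_2)$ with a constant function $s$, the last bound holds everywhere. Summing over $j\le J$ gives $T(2^{-J})\le C'2^{J(p-1)}$. The last assertion follows because $T$ is monotone.
\end{proof}

\section{Decay of the minimal solution}\label{s-decay}

\subsection{Comparison with the Dirichlet problem in a ball}
Outside $B_1$ the function $g$ is subharmonic and tends to $0$. Hence
\[
M(R):=\max_{\partial B_R}g=\max_{\R^N\setminus B_R}g
\]
is nonincreasing for $R\ge1$.

\begin{lemma}\label{L-flux}
Let $f\ge0$ be locally bounded, with $Gf\le Ag$. If $R\ge4$ and $h$ is a bounded positive solution of $Lh=0$ in $B_R$, then
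\[
\int_{B_{R/2}}fh\le CAR^{N-2}M(R/2)\sup_{B_R}h,
\]
where $C$ depends only on $N$ and $\eps$.
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty_c(B_{3R/4})$ be a standard cutoff with $\eta=1$ on $B_{R/2}$. Then
\[
\int\eta hf=\int L(\eta h)\,Gf=-\eps^2\int(2\nabla\eta\cdot\nabla h+h\Delta\eta)\,Gf .
\]
The last integrand vanishes on $B_{R/2}$, and $Gf\le AM(R/2)$ outside this ball. Since $h$ is positive and subharmonic, Caccioppoli's inequality gives $\int_{B_{3R/4}}\abs{\nabla h}^2\le CR^{N-2}\sup h^2$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{L-M}
There is $C>0$ such that for every $R\ge4$,
\[
C^{-1}M(2R)\le R^{2-N}\omega(R)\le CM(R/2).
\]
\end{lemma}

\begin{proof}
By Harnack's inequality in the fixed ball $B_2$, we have $h_R\asymp\omega(R)$ on $B_1$, uniformly in $R$. The second inequality is thus Lemma~\ref{L-flux} with $f=\chi_{B_1}$ and $h=h_R$.

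For the first one, let $k:=G\chi_{B_{3R}\setminus B_R}$. Then $k\le CR^2$ and $Lk=0$ in $B_R$, so $k\le CR^2h_R$ in $B_R$. By the mean value inequality and the symmetry of $G$, for $\abs{x}=2R$,
\[
g(x)\le\frac{C}{R^N}\int_{B_{3R}\setminus B_R}g=\frac{C}{R^N}\int_{B_1}k\le C'R^{2-N}\omega(R).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T-test}}
Note that $\tau=2+\sigma-(N-2)(p-1)$.

\smallskip
(i) By Lemma~\ref{L-M} and \eqref{int}, $\int_1^\infty r^{1+\sigma}M(r)^{p-1}\,dr<\infty$. Set
\[
r_j:=\inf\{r\ge1\mid M(r)\le2^{-j}\}.
\]
Then $\{g>2^{-j}\}\subset B_{r_j}$. Since $G(x,y)\le C\abs{x-y}^{2-N}$ and $\sigma>-2$, it follows that $T(2^{-j})\le Cr_j^{2+\sigma}$. Moreover, $1\le r<r_j$ implies $2^{-j}<M(r)$. Therefore
\[
\sum_{j\ge0}2^{-j(p-1)}\bigl(r_j^{2+\sigma}-1\bigr)
=(2+\sigma)\int_1^\infty r^{1+\sigma}\sum_{j:\,r_j>r}2^{-j(p-1)}\,dr
\le C\int_1^\infty r^{1+\sigma}M(r)^{p-1}\,dr,
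\]
and Proposition~\ref{P-T} applies.

\smallskip
(ii) By Lemma~\ref{L-equiv} there is a positive supersolution $U$ in $\R^N$, and $U\ge cg$ by $(G_2)$. Testing the inequality for $U$ with $\varphi^2/U$ gives
\[
\int KU^{p-1}\varphi^2\le\Norm{\varphi}_\eps^2\qquad\text{for all $\varphi\in C^1_c(\R^N)$}.
\]
For large $R$, let $\eta$ be a standard cutoff supported in $\{R/4\le\abs{x}\le4R\}$ and equal to $1$ on $\{R/2\le\abs{x}\le2R\}$. Take $\varphi=\eta^mg$ with $m=\frac{p+1}{p-1}$. Since $Lg=0$ on the support of $\eta$, the potential disappears:
\[
\Norm{\varphi}_\eps^2=\eps^2\int g^2\abs{\nabla(\eta^m)}^2.
\]
As $2m-2=\frac{2}{p+1}\,2m$, H\"older's inequality yields
\[
R^\sigma\int\eta^{2m}g^{p+1}\le\frac{C}{R^2}\int\eta^{2m-2}g^2
\le C'R^{-2+N\frac{p-1}{p+1}}\Bigl(\int\eta^{2m}g^{p+1}\Bigr)^{\frac{2}{p+1}}.
\]
Thus $R^{-N}\int\eta^{2m}g^{p+1}\le CR^{-(2+\sigma)\frac{p+1}{p-1}}$. Since $g$ is subharmonic outside $B_1$, we obtain $M(R)^{p-1}\le CR^{-2-\sigma}$. Now \eqref{sup} follows from Lemma~\ref{L-M}.

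\smallskip
(iii) By Harnack's inequality, a subsequence of $h_R/\omega(R)$ converges to a positive solution $h$ of $Lh=0$ in $\R^N$ with $h(0)=1$. The maximum principle gives
\[
\min_{\partial B_R}h\le1/\omega(R)\le\max_{\partial B_R}h.
\]
Since $V=O(\abs{x}^{-2})$, Harnack's inequality holds for $g$ and $h$ on $\{R/2\le\abs{x}\le2R\}$ with a constant independent of $R\ge4$. Together with Lemma~\ref{L-M}, it shows that for $\abs{x}\ge4$,
\[
h(x)\asymp1/\omega(\abs{x}),\qquad g(x)\asymp\abs{x}^{2-N}\omega(\abs{x}),
\]
and that $R^{N-2}M(R/2)\sup_{B_R}h$ is bounded. Lemma~\ref{L-flux} with $f=Kg^p$ then gives $\int_{\R^N}Kg^ph<\infty$, which implies \eqref{int}. \qed

\section{Concentrating solutions}\label{s-spikes}

In this section $1<p<\frac{N+2}{N-2}$, \eqref{A} holds, and \eqref{K} holds for $\eps=\eps_1$. Let $U$ be the positive supersolution in $\R^N$ given by Lemma~\ref{L-equiv}. Since $V\ge0$,
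\begin{equation}\label{Ueps}
L_\eps U\ge(\eps/\eps_1)^2L_{\eps_1}U\ge(\eps/\eps_1)^2KU^p\qquad\text{for $\eps\le\eps_1$}.
\end{equation}
Fix $\rho\in(0,1)$ such that $V$ and $K$ are positive on $D:=\{x\mid d(x,\Lambda)\le2\rho\}$. From now on $\eps$ is small, $\xi\in\bar\Lambda$, and constants are independent of $\eps$ and $\xi$. We write $G=G_\eps$ and $\tilde f(y):=f(\xi+\eps y)$.

\subsection{The weight}
Fix a radial, radially nonincreasing function $\zeta\in C^\infty_c(B_1)$ with $\zeta\ge0$ and $\zeta\not\equiv0$. Set
\[
\zeta_\xi(x):=\zeta\Bigl(\frac{x-\xi}{\eps}\Bigr),\qquad
Z_j(x):=(\partial_j\zeta)\Bigl(\frac{x-\xi}{\eps}\Bigr),\qquad
w:=G\zeta_\xi .
\]

\begin{lemma}\label{L-tail}
There are $C,\nu>0$ such that, with $r=\abs{x-\xi}$,
\begin{equation}\label{w}
w(x)\le
\begin{cases}
Ce^{-\nu r/\eps}&\text{if $r\le\rho$},\\
Ce^{-\nu\rho/\eps}\min\bigl(r^{2-N},U(x)\bigr)&\text{if $r\ge\rho$},
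\end{cases}
\end{equation}
and for every $\ell\ge0$,
\begin{equation}\label{tail}
G\bigl(Kw^p\chi_{\R^N\setminus B(\xi,\ell\eps)}\bigr)\le C\delta(\ell,\eps)\,w,
\qquad
\delta(\ell,\eps):=e^{-\nu(p-1)\ell}+\eps^{-2}e^{-\nu(p-1)\rho/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\zeta_\xi\le CV$, we have $w\le C$ by $(G_1)$. Choose $\nu>0$ with $\nu^2+(N-1)\nu\le\min_DV$. Then $e^{-\nu r/\eps}+e^{-\nu(2\rho-r)/\eps}$ is a supersolution for $L_\eps$ in $\{\eps<r<2\rho\}$, and it is at least $e^{-\nu}$ on the boundary. This gives \eqref{w} for $r\le\rho$. For $r\ge\rho$ we compare $w$ with the supersolutions $r^{2-N}$ and $U$.

To prove \eqref{tail} we apply Lemma~\ref{L-level} twice. For $k=K\chi_{B(\xi,\rho)\setminus B(\xi,\ell\eps)}$ we have $k\le CV$, so we can use the constant function $1$, with $A=C$ and $\theta=Ce^{-\nu\ell}$. For $k=K\chi_{\R^N\setminus B(\xi,\rho)}$ we use $U$, with $\theta=Ce^{-\nu\rho/\eps}$ and, by \eqref{Ueps} and $(G_1)$, $A=(\eps_1/\eps)^2$.
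\end{proof}

Let $X$ be the Banach space of continuous functions $v$ for which
\[
\Norm{v}:=\sup_{\R^N}\abs{v}/w<\infty.
\]
For fixed $\eps$, the maximum principle outside $D$ bounds $\Norm{G(f\chi_D)}$ by a multiple of $\sup_D\abs{G(f\chi_D)}$. By elliptic estimates, $f\mapsto G(f\chi_D)$ is therefore a compact map from $L^\infty$ to $X$. In particular, the space $X$ does not depend on $\xi$, the functions $w$ and $GZ_j$ depend smoothly on $\xi$ in $X$, and the norm varies continuously with $\xi$.

We prove uniform statements by arguing along arbitrary sequences $\eps\to0$, $\xi\to\bar\xi\in\bar\Lambda$. For such a sequence, set $G_0:=(-\Delta+V(\bar\xi))^{-1}$.

\begin{lemma}\label{L-lim}
Along such a sequence, $\tilde w\to G_0\zeta$ locally uniformly. Assume that the functions $f$ satisfy $\abs{f}\le C(Kw^p+\chi_{B(\xi,\eps)})$. Then $\Norm{Gf}$ is bounded, and the functions $\widetilde{Gf}$ are relatively compact for locally uniform convergence. If $\tilde f\to f_0$ locally uniformly, then $\widetilde{Gf}\to G_0f_0$ locally uniformly. If moreover $f_0=0$, then $\Norm{Gf}\to0$.
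\end{lemma}

\begin{proof}
The functions $\tilde w$ are bounded and solve $-\Delta\tilde w+\tilde V\tilde w=\zeta$. By elliptic estimates they converge locally uniformly to the only bounded solution of the limit equation, which is $G_0\zeta>0$. For fixed $\ell$ we have $G\chi_{B(\xi,\ell\eps)}\le C$ by $(G_1)$, and so $G\chi_{B(\xi,\ell\eps)}\le C_\ell w$ for small $\eps$ by $(G_2)$. With \eqref{tail} we obtain, for fixed $\ell\ge1$,
\[
\Norm{Gf}\le C_\ell\sup_{B_\ell}\abs{\tilde f}+C\delta(\ell,\eps).
\]
This gives the first and the last assertions about $Gf$. The other two follow by the argument used for $\tilde w$.
\end{proof}

\subsection{The reduced problem}
Let $Q\in H^1(\R^N)$ be the positive radial solution of $-\Delta Q+Q=Q^p$. It is radially strictly decreasing and satisfies $Q(y)\le C(1+\abs{y})^{-(N-1)/2}e^{-\abs{y}}$ \cite{GNN}. The kernel of $-\Delta+1-pQ^{p-1}$ in $H^1(\R^N)$ is spanned by $\partial_1Q,\dots,\partial_NQ$ \cite{Kwong, AM}. The function
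\[
Q_\xi(y):=\bigl(V(\xi)/K(\xi)\bigr)^{\frac1{p-1}}Q\bigl(\sqrt{V(\xi)}\,y\bigr)
\]
solves $-\Delta Q_\xi+V(\xi)Q_\xi=K(\xi)Q_\xi^p$. By symmetry and monotonicity,
\begin{equation}\label{b}
\int Q_\xi\,\partial_j\zeta=0,\qquad\int\partial_lQ_\xi\,\partial_j\zeta=b(\xi)\delta_{lj},\qquad\min_{\bar\Lambda}b>0 .
\end{equation}
The kernel of $(-\Delta+V(\xi))^{-1}$ decays at the same rate as the above bound for $Q_\xi$. Hence there is $A_0$ such that $Q_\xi\le A_0(-\Delta+V(\xi))^{-1}\zeta$ for all $\xi\in\bar\Lambda$. Define
\[
q(x):=\chi_D(x)\min\Bigl(Q_\xi\Bigl(\frac{x-\xi}{\eps}\Bigr),A_0w(x)\Bigr),\qquad z_\xi:=G(Kq^p).
\]
For fixed $\eps$, the map $\xi\mapsto z_\xi\in X$ is continuous. By Lemma~\ref{L-lim}, $\Norm{z_\xi}\le C$, and both $\tilde q$ and $\tilde z_\xi$ converge locally uniformly to $Q_{\bar\xi}$.

Define $\F_\xi:X\times\R^N\to X\times\R^N$ by
\[
\F_\xi(v,c):=\biggl(v-G\Bigl(Kv_+^p+\sum_jc_jZ_j\Bigr),\ \Bigl(\eps^{-N}\int vZ_j\Bigr)_{1\le j\le N}\biggr).
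\]
By \eqref{tail} with $\ell=0$, this map is $C^1$ in $(\xi,v,c)$. On bounded sets its derivative in $(v,c)$ is H\"older continuous with exponent $\min(1,p-1)$, uniformly in $\eps$ and $\xi$.

\begin{proposition}\label{P-red}
For small $\eps$ there is a $C^1$ map $\xi\mapsto(v_\xi,c_\xi)$ from $\bar\Lambda$ to $X\times\R^N$ such that $\F_\xi(v_\xi,c_\xi)=0$. As $\eps\to0$, $\Norm{v_\xi-z_\xi}+\abs{c_\xi}\to0$ uniformly in $\xi$.
\end{proposition}

\begin{proof}
The first component of $\F_\xi(z_\xi,0)$ is $G(K(q^p-z_\xi^p))$. By Lemma~\ref{L-lim} and \eqref{b}, $\F_\xi(z_\xi,0)\to0$ uniformly in $\xi$. The derivative at $(z_\xi,0)$ is
\[
S(\psi,d)=\biggl(\psi-\phi,\ \Bigl(\eps^{-N}\int\psi Z_j\Bigr)_j\biggr),\qquad
\phi:=G\Bigl(pKz_\xi^{p-1}\psi+\sum_jd_jZ_j\Bigr).
\]

We claim that $\Norm{\psi}+\abs{d}\le C\Norm{S(\psi,d)}$ for small $\eps$. Otherwise, along some sequence $\eps\to0$, $\xi\to\bar\xi$, we would have $\Norm{\psi}+\abs{d}=1$ and $S(\psi,d)\to0$. By Lemma~\ref{L-lim} we may assume that $d\to d^0$ and that $\tilde\phi$ and $\tilde\psi$ converge locally uniformly to the same function $\psi_0$. It satisfies $\abs{\psi_0}\le G_0\zeta$ and
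\[
-\Delta\psi_0+V(\bar\xi)\psi_0-pK(\bar\xi)Q_{\bar\xi}^{p-1}\psi_0=\sum_jd^0_j\,\partial_j\zeta,
\qquad\int\psi_0\,\partial_j\zeta=0.
\]
Testing with $\partial_lQ_{\bar\xi}$ and using \eqref{b} gives $d^0=0$. Then $\psi_0$ is a combination of the $\partial_lQ_{\bar\xi}$, and $\psi_0=0$ by \eqref{b} again. The last assertion of Lemma~\ref{L-lim} now gives $\Norm{\phi}\to0$, and so $\Norm{\psi}\to0$. This contradiction proves the claim.

The operator $\psi\mapsto G(pKz_\xi^{p-1}\psi\chi_D)$ is compact. The same operator with $\R^N\setminus D$ in place of $D$ has norm less than $1$ for small $\eps$, by \eqref{tail} with $\ell=\rho/\eps$. Thus $S$ is Fredholm of index $0$, and by the claim it has a uniformly bounded inverse.

It follows that $\mathrm{id}-S^{-1}\F_\xi$ is a contraction, with constant $\frac12$, of a ball of fixed radius centered at $(z_\xi,0)$. Its fixed point $(v_\xi,c_\xi)$ is the only zero of $\F_\xi$ in this ball, and lies at distance $o(1)$ from the center. The derivative of $\F_\xi$ is invertible at this zero. Since the center and the norm are continuous in $\xi$, the branch given by the implicit function theorem coincides locally with $(v_\xi,c_\xi)$. This map is therefore $C^1$.
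\end{proof}

\begin{lemma}\label{L-energy}
The function $\Psi(\xi):=\eps^{-N}\int K(v_\xi)_+^{p+1}$ is of class $C^1$, and it converges to $\A(\xi)\int Q^{p+1}$ uniformly on $\bar\Lambda$ as $\eps\to0$. If $\eps$ is small and $\nabla\Psi(\xi)=0$, then $c_\xi=0$.
\end{lemma}

\begin{proof}
By the symmetry of $G$ and \eqref{tail},
\[
\int_{\R^N\setminus B(\xi,\ell\eps)}Kw^{p+1}=\int\zeta_\xi\,G\bigl(Kw^p\chi_{\R^N\setminus B(\xi,\ell\eps)}\bigr)\le C\delta(\ell,\eps)\eps^N .
\]
Hence $\Psi$ is finite and $C^1$. Since $\abs{v_\xi}\le Cw$ and $\tilde v_\xi\to Q_{\bar\xi}$ locally uniformly, we also get
\[
\Psi(\xi)\to K(\bar\xi)\int Q_{\bar\xi}^{p+1}=\A(\bar\xi)\int Q^{p+1}.
\]

Write $v=v_\xi=Gf$ with $f=Kv_+^p+\sum_jc_jZ_j$, and let a dot denote the derivative in $\xi_l$. Then $\dot v=G\dot f$, and by symmetry $\int v\dot f=\int\dot vf$; the integrals converge absolutely by the estimate above. Using $\int vZ_j=0$ and $\int\dot vZ_j=-\int v\dot Z_j$, we can rewrite this identity as
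\[
(p-1)\int Kv_+^p\dot v=-2\sum_jc_j\int v\dot Z_j.
\]
Therefore
\[
\partial_l\Psi(\xi)=\frac{2(p+1)}{(p-1)\eps}\sum_jc_j\int\tilde v\,\partial_l\partial_j\zeta .
\]
By \eqref{b}, the matrix on the right converges to $-b(\bar\xi)\delta_{lj}$, so it is invertible for small $\eps$.
\end{proof}

\subsection{Proofs of Theorems~\ref{T-main} and~\ref{T-1}}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{L-equiv}. Assume (c). According to the case in \eqref{A}, let $\xi=\xi_\eps$ be a minimum or a maximum point of $\Psi$ on $\bar\Lambda$. By Lemma~\ref{L-energy}, $\A(\xi_\eps)\to\A_0$, so $\xi_\eps$ stays away from $\partial\Lambda$. Hence $c_\xi=0$, and $u_\eps:=v_\xi$ satisfies $u_\eps=G(K(u_\eps)_+^p)$.

Since $\tilde u_\eps-Q_\xi\to0$ locally uniformly, we have $K(u_\eps)_+^p\ge c\zeta_\xi$ with $c>0$. Thus
\begin{equation}\label{uw}
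cw\le u_\eps\le Cw\quad\text{in $\R^N$}.
\end{equation}
In particular, $u_\eps$ is a positive solution of \eqref{P}. As $\int Ku_\eps^{p+1}<\infty$, the functions $G(Ku_\eps^p\chi_{B_n})$ form a Cauchy sequence in $\D^1_V(\R^N)$. Therefore $u_\eps\in\D^1_V(\R^N)$ and $\Norm{u_\eps}_\eps^2=\eps^N\Psi(\xi_\eps)=O(\eps^N)$.

By \eqref{w} and \eqref{uw}, $\tilde u_\eps-Q_\xi\to0$ uniformly in $\R^N$. Hence $u_\eps$ attains its maximum at a point $x_\eps$ with $\abs{x_\eps-\xi_\eps}=o(\eps)$. The assertions about $x_\eps$ follow, and \eqref{old} is a consequence of \eqref{w}.

Finally, let $\abs{x-x_\eps}\ge2\eps$. Then $G(x,\cdot)$ is a positive solution of the linear equation in $B(\xi_\eps,\frac32\eps)$. After rescaling, Harnack's inequality gives $G(x,y)\asymp G(x,x_\eps)$ for $y\in B(\xi_\eps,\eps)$, uniformly in $\eps$ and $x$. Thus $w(x)\asymp\eps^NG(x,x_\eps)$, and \eqref{two} follows from \eqref{uw}.
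\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-1}]
Take $K=1$ and $\sigma=0$. Then $\A$ is a positive power of $V$, and $p>p_*(V)$ means $\tau<(p-1)\kappa(V)$. In this case \eqref{int} holds for some $\eps$, and (i) follows from Theorems~\ref{T-test} and~\ref{T-main}. Conversely, if there is a positive supersolution outside a ball for some $\eps$, then Lemma~\ref{L-equiv} and \eqref{sup} give $\tau\le(p-1)\kappa(V)$, that is, $p\ge p_*(V)$.
\end{proof}

\section{Explicit potentials}\label{s-ex}

By Lemma~\ref{L-M},
\begin{equation}\label{kappaM}
N-2+\kappa(V)=\lim_{\eps\to0}\,\liminf_{R\to\infty}\frac{\log(1/\max_{\partial B_R}g_\eps)}{\log R}.
\end{equation}
By the maximum principle, a change of $V$ on a compact set changes $g_\eps$ only by a bounded factor. So it does not affect $\kappa(V)$, and a well can be inserted in each example below.

\subsection{Fast decaying potentials}
Set $F(R):=\int_{B_R}V(x)\abs{x}^{2-N}\,dx$.

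\begin{proposition}\label{P-F}
Let $V\in C(\R^N,\R^+)$.
\begin{enumerate}[\upshape(i)]
\item One has $\omega_\eps(R)\ge\exp(-C_N\eps^{-2}F(R))$. In particular, $\kappa(V)=0$ whenever $\liminf_{R\to\infty}F(R)/\log R=0$.
\item If $K=1$, $p=\frac N{N-2}$ and \eqref{K} holds for some $\eps$, then \eqref{loglog} holds.
\item If $V(x)=o(\abs{x}^{-2})$, then $\omega_\eps(R)\le C_\eps\exp(-c_N\eps^{-2}F(R/2))$, where $c_N>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W:=\eps^{-2}V$, and let $\Gamma_R$ be the Dirichlet Green operator of $-\Delta$ in $B_R$. Suppose that $v_0>0$ and $v$ solve $-\Delta v_0=f\ge0$ and $-\Delta v+Wv=f$ in $B_R$, with the same nonnegative boundary values. Jensen's inequality in the Feynman--Kac formula gives the known estimate \cite{GH, GV}
\begin{equation}\label{jensen}
v\ge v_0\exp\bigl(-\Gamma_R(Wv_0)/v_0\bigr).
\end{equation}

(i) Apply \eqref{jensen} at the origin with $v_0=1$ and $v=h_{\eps,R}$.

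(ii) Here the constants may depend on $\eps$. By Newton's theorem, if $\varphi\ge0$, then the mean of $\Gamma_R\varphi$ over $\partial B_r$ is at most $C\int_{B_R}\max(r,\abs{y})^{2-N}\varphi(y)\,dy$. By \eqref{jensen} with $v_0=1$, the mean of $\log h_{\eps,R}$ over $\partial B_r$ is thus at least $-CF(R)$.

Next take $v_0=\eps^{-2}\Gamma_R\chi_{B_1}$, so that $v\le g_\eps$. This function $v_0$ is radial, it is at most $C\abs{x}^{2-N}$, and it is at least $c\abs{x}^{2-N}$ for $1\le\abs{x}\le R/2$. Hence, for $1\le r\le R/2$, the mean of $\log g_\eps$ over $\partial B_r$ is at least $(2-N)\log r-C-CF(R)$. Since $(N-2)p=N$, Jensen's inequality on each sphere gives
\[
\int_{B_{R/2}}g_\eps^ph_{\eps,R}\ge c\,e^{-CF(R)}\log(R/2).
\]
The left-hand side is bounded, by Lemma~\ref{L-flux} and the estimate $g_\eps\le C\abs{x}^{2-N}$. This proves \eqref{loglog}.

(iii) Let $R$ be so large that $W\le\abs{x}^{-2}$ for $\abs{x}\ge R/4$, and set $h:=h_{\eps,2R}$. Compare $h$ with the solution of $-\Delta z+\abs{x}^{-2}z=0$ in $B_{2R}\setminus\bar B_{R/4}$ that equals $0$ on the inner sphere and $1$ on the outer one. This shows that $h\ge c(N)>0$ on $B_R\setminus B_{R/2}$. Now $1-h=\Gamma_{2R}(Wh)$, and the kernel of $\Gamma_{2R}$ is at least $c'(N)R^{2-N}$ on $\bar B_R\times\bar B_R$. Hence
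\[
h\le1-c_N\eps^{-2}\bigl(F(R)-F(R/2)\bigr)\quad\text{on $\bar B_R$}.
\]
By the maximum principle, $\omega_\eps(2R)\le\omega_\eps(R)\exp\bigl(-c_N\eps^{-2}(F(R)-F(R/2))\bigr)$. Iterating this inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-2}]
The set $\Lambda:=\{V>\frac12\max V\}$ satisfies the second alternative of \eqref{A}. Since $F(R)=o(\log R)$, we have $\kappa(V)=0$, and Theorem~\ref{T-1} settles the case $p\ne\frac N{N-2}$.

Let $p=\frac N{N-2}$, so that $\tau=0$. The necessity of \eqref{loglog}, for any $V$, follows from Lemma~\ref{L-equiv} and Proposition~\ref{P-F}(ii). Conversely, if \eqref{loglog} holds and $\eps$ is small, then Proposition~\ref{P-F}(iii) gives $\omega_\eps(R)^{p-1}=O((\log R)^{-2})$. Thus \eqref{int} holds, and Theorems~\ref{T-test} and~\ref{T-main} apply.
\end{proof}

\subsection{Potentials that are large on shells}
Assume that $V\ge c\abs{x}^{-2}$ on $B_{2^{j+1}}\setminus B_{2^j}$ for all $j$ in a set $J\subset\mathbb N$ of positive lower density. Then $\kappa(V)=\infty$, so every subcritical exponent is admissible.

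Indeed, let $z$ solve $-\eps^2\Delta z+c\abs{x}^{-2}z=0$ in $B_2\setminus\bar B_1$ with boundary values $1$, and let $\theta_\eps$ be its value on $\partial B_{3/2}$. Then $\theta_\eps\to0$ as $\eps\to0$. By scaling and the maximum principle, $h_{\eps,2^{j+1}}\le\theta_\eps$ on $\bar B_{2^j}$ for $j\in J$. Hence $\omega_\eps(2^{j+1})\le\theta_\eps\,\omega_\eps(2^j)$ for these $j$, and the claim follows.

\subsection{Potentials that are small in a cone}
For an open spherical cap $\Sigma$ with $\bar\Sigma\ne\mathbb S^{N-1}$, let $\lambda_1(\Sigma)$ be its first Dirichlet eigenvalue. Define $\alpha(\Sigma)>0$ by $\alpha(\alpha+N-2)=\lambda_1(\Sigma)$. It depends continuously on the aperture and takes all values in $(0,\infty)$.

\begin{proposition}
Assume that, as $r\to\infty$, $r^2V(r\vartheta)\to0$ locally uniformly for $\vartheta\in\Sigma$, and $\liminf r^2V(r\vartheta)>0$ locally uniformly for $\vartheta\notin\bar\Sigma$. Then $\kappa(V)=\alpha(\Sigma)$.
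\end{proposition}

\begin{proof}
Let $\Sigma'$ be a smaller concentric cap with first eigenfunction $\phi$, and let $\beta>\alpha(\Sigma')$. For large $r$, the function $r^{2-N-\beta}\phi(\vartheta)$ is a subsolution for $L_\eps$ in the cone over $\Sigma'$, so it is bounded by a multiple of $g_\eps$. By \eqref{kappaM}, $\kappa(V)\le\beta$.

Let $\Sigma''$ be a larger concentric cap, so that $r^2V\ge c>0$ for $\vartheta\notin\Sigma''$ and large $r$. Let $\lambda_\eps$ and $\phi_\eps>0$ be the first eigenvalue and eigenfunction of $-\Delta+c\eps^{-2}\chi_{\mathbb S^{N-1}\setminus\Sigma''}$ on the sphere. Define $\beta_\eps>0$ by $\beta_\eps(\beta_\eps+N-2)=\lambda_\eps$. For large $r$, the function $r^{2-N-\beta_\eps}\phi_\eps(\vartheta)$ is a supersolution for $L_\eps$, so $g_\eps\le C_\eps r^{2-N-\beta_\eps}$. Since $\lambda_\eps\to\lambda_1(\Sigma'')$ as $\eps\to0$, we get $\kappa(V)\ge\alpha(\Sigma'')$. Now let $\Sigma'$ and $\Sigma''$ tend to $\Sigma$.
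\end{proof}

A hemisphere gives $\kappa(V)=1$ and $p_*(V)=\frac{N+1}{N-1}$. Together with the two previous subsections, this shows that $p_*(V)$ takes every value in $[1,\frac N{N-2}]$.

\subsection{The cubic equation in dimension three}
Let $N=p=3$ and $K=1$, and write $x=(x',x_3)$. Assume \eqref{A}, and assume that $V\ge c>0$ on the cylinder $\{\abs{x'}<1\}$. Then \eqref{0} has positive solutions for all small $\eps$, although $V$ may vanish outside a slightly larger cylinder.

To see this, let $\phi=\phi(\abs{x'})$ be a positive radial solution of $-\eps^2\Delta\phi+c\chi_{\{\abs{x'}<1\}}\phi=0$ in $\R^2$. It is increasing, grows like $\log\abs{x'}$, and is a supersolution for $L_\eps$ in $\R^3$. On $\partial B_R$ we have
\[
1\le\frac{\phi}{\phi(\sqrt R)}+\chi_{\{\abs{x'}<\sqrt R\}},
\]
and the harmonic extension of the last term is $O(1/R)$ at the origin. Hence $\omega_\eps(R)=O(1/\log R)$. Since $\tau=0$ and $p-1=2$, condition \eqref{int} holds.

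\begin{thebibliography}{99}

\bibitem{AFM} A. Ambrosetti, V. Felli and A. Malchiodi, \emph{Ground states of nonlinear Schr\"odinger equations with potentials vanishing at infinity}, J. Eur. Math. Soc. \textbf{7} (2005), 117--144.

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}, Progr. Math. 240, Birkh\"auser, 2006.

\bibitem{AMR} A. Ambrosetti, A. Malchiodi and D. Ruiz, \emph{Bound states of nonlinear Schr\"odinger equations with potentials vanishing at infinity}, J. Anal. Math. \textbf{98} (2006), 317--348.

\bibitem{BDP} N. Ba, Y. Deng and S. Peng, \emph{Multi-peak bound states for Schr\"odinger equations with compactly supported or unbounded potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 1205--1226.

\bibitem{BB} S. Bae and J. Byeon, \emph{Standing waves of nonlinear Schr\"odinger equations with optimal conditions for potential and nonlinearity}, Commun. Pure Appl. Anal. \textbf{12} (2013), 831--850.

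\bibitem{BL} C. Bandle and H. A. Levine, \emph{On the existence and nonexistence of global solutions of reaction-diffusion equations in sectorial domains}, Trans. Amer. Math. Soc. \textbf{316} (1989), 595--622.

\bibitem{BVS} D. Bonheure and J. Van Schaftingen, \emph{Bound state solutions for a class of nonlinear Schr\"odinger equations}, Rev. Mat. Iberoam. \textbf{24} (2008), 297--351.

\bibitem{BC} H. Brezis and X. Cabr\'e, \emph{Some simple nonlinear PDE's without solutions}, Boll. Unione Mat. Ital. (8) \textbf{1-B} (1998), 223--262.

\bibitem{CM} M. Cranston and T. R. McConnell, \emph{The lifetime of conditioned Brownian motion}, Z. Wahrsch. Verw. Gebiete \textbf{65} (1983), 1--11.

\bibitem{dPF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 121--137.

\bibitem{DCVS} J. Di Cosmo and J. Van Schaftingen, \emph{Stationary solutions of the nonlinear Schr\"odinger equation with fast-decay potentials concentrating around local maxima}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 243--271.

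\bibitem{FW} A. Floer and A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. \textbf{69} (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. \textbf{7A} (1981), 369--402.

\bibitem{GH} A. Grigor'yan and W. Hansen, \emph{Lower estimates for a perturbed Green function}, J. Anal. Math. \textbf{104} (2008), 25--58.

\bibitem{GV} A. Grigor'yan and I. Verbitsky, \emph{Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. \textbf{137} (2019), 559--601.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem{KLS} V. Kondratiev, V. Liskevich and Z. Sobol, \emph{Second-order semilinear elliptic inequalities in exterior domains}, J. Differential Equations \textbf{187} (2003), 429--455.

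\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LLM} V. Liskevich, S. Lyakhova and V. Moroz, \emph{Positive solutions to singular semilinear elliptic equations with critical potential on cone-like domains}, Adv. Differential Equations \textbf{11} (2006), 361--398.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{Semiclassical stationary states for nonlinear Schr\"odinger equations with fast decaying potentials}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 1--27; arXiv:0902.0722.

\bibitem{Oh} Y.-G. Oh, \emph{Existence of semiclassical bound states of nonlinear Schr\"odinger equations with potentials of the class $(V)_a$}, Comm. Partial Differential Equations \textbf{13} (1988), 1499--1519.

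\bibitem{R} P. H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. \textbf{43} (1992), 270--291.

\bibitem{YZ} H. Yin and P. Zhang, \emph{Bound states of nonlinear Schr\"odinger equations with potentials tending to zero at infinity}, J. Differential Equations \textbf{247} (2009), 618--647.

\end{thebibliography}

\end{document}
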